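\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}

\title{Ranks of elliptic curves admit no local formula modulo $n>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G05, 11R32, 11R34}

\begin{document}

\begin{abstract}
Let $E$ be any elliptic curve over any number field $k$, and let $n>2$. Then the rank of $E(K)$ modulo $n$, as a function of the finite extension $K/k$, is not a sum of local invariants. This confirms an expectation of T.~and V.~Dokchitser.
\end{abstract}
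\maketitle

\section{Introduction}

The curve $y^2=x(x+2)(x-3)$ has rank $1$ over the subfield $F$ of degree $9$ in $\Q(\mu_{13},\mu_{103})$. T.~and V.~Dokchitser \cite{DD} deduced from this example that the rank of an elliptic curve modulo $3$ cannot be obtained by adding up local terms, one for each place. Indeed, $13$ and $103$ are cubes modulo each other, so no decomposition group of $F/\Q$ is the whole Galois group. Every completion of $F$ then occurs $3$ or $9$ times, and any such sum vanishes modulo $3$. Modulo $2$, on the other hand, the parity conjecture predicts a local formula, whose terms are the local root numbers.

The moduli $3$, $4$ and $5$ are treated in \cite{DD} by machine computation with this one curve. The authors expect that there is no local formula for any $n>2$ and any class of elliptic curves \cite[\S2]{DD}. For curves over $\Q$ they derive this from three conjectures: one on the nonvanishing of $L$-values twisted by characters of odd prime order, Goldfeld's conjecture, and the existence of a quadratic twist of rank $2$ \cite[Theorems 9 and 13]{DD}. (The analogue of the second for Selmer groups has since been proved by Smith \cite{Sm}.)

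We will prove the expected statement unconditionally, for every $n>2$ and every single elliptic curve $E$ over a number field. There is no restriction on reduction, isogenies or complex multiplication. More generally, a function of the rank which has a local formula, with values in a finitely generated abelian group, must vanish at one of any two large consecutive integers. The proof rests on two constructions over a suitable finite extension $K$ of the field of definition. The first gives elementary abelian $p$-extensions of $K$ of arbitrarily large degree, with local degree at most $p$ everywhere, in which the rank of $E$ does not grow. The second gives a quadratic extension of $K$ in which the rank grows by $1$ or $2$.

Both constructions control Selmer groups through the choice of ramified primes, a method developed by Mazur and Rubin \cite{MR1,MR2}; see \cite{FN} for an analytic approach to rank stability in abelian extensions of $\Q$. The second also combines $2$-descent with Kai's theorem on prime values of linear forms \cite{Kai}, as Koymans and Pagano \cite{KP1,KP2} and Zywina \cite{Zy} do for suitably chosen curves. The difficulty with an arbitrary curve is that the Selmer groups of all its twists may be large \cite{Kl}. We avoid this by moving to an extremal curve in the isogeny class, and then to a field in which the troublesome places are repeated many times.

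\section{Local formulas}

Let $k$ be a number field and $A$ an abelian group. A function $\Phi$ from finite extensions of $k$ to $A$ is a \emph{sum of local invariants} if
\[
\Phi(K)=\sum_w\lambda(K_w)\qquad\text{for all }K.
\]
Here $w$ runs over the places of $K$, almost all terms are zero, and $\lambda(K_w)\in A$ depends only on the place $v$ of $k$ below $w$ and on the $k_v$-isomorphism class of $K_w$. An elliptic curve $E/k$ is fixed from now on, and $\lambda$ may depend on it in any way.

Suppose that $f\colon\Z_{\ge0}\to A$ is such that $\Phi(K)=f(\rk E(K))$ is a sum of local invariants. If $F/K$ is Galois of degree $p^m$ with local degree at most $p$ everywhere, then the number of places above each place of $K$ is divisible by $p^{m-1}$. Hence $\Phi(F)\in p^{m-1}A$, as in \cite[Lemma 3]{DD}. If moreover $\rk E(F)=\rk E(K)$, then $\Phi(K)\in p^{m-1}A$. When $A$ is finitely generated, enough such extensions force $\Phi(K)=0$. This gives the following reduction.

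\begin{lemma}\label{reduction}
Let $A$ be finitely generated, and let $\cP$ be a finite set of primes containing $2$ and the primes dividing the order of the torsion subgroup of $A$. Let $\cK$ be a nonempty family of finite extensions of $k$ such that for every $K\in\cK$:
\begin{enumerate}
\item[1)] for all $p\in\cP$ and $m\ge1$ there is a Galois extension $F/K$ with group $(\Z/p)^m$ and local degree at most $p$ everywhere, such that $\rk E(F)=\rk E(K)$;
\item[2)] there is a quadratic extension $K'\in\cK$ of $K$ with $\rk E(K')-\rk E(K)\in\{1,2\}$.
\end{enumerate}
If $f(\rk E(K))$ is a sum of local invariants, then for all large $r$ either $f(r)=0$ or $f(r+1)=0$.
\end{lemma}

\begin{proof}
The subgroups $p^mA$, for $p\in\cP$ and $m\ge1$, have trivial intersection. So 1) gives $f(\rk E(K))=0$ for all $K\in\cK$. By 2), these ranks include an increasing sequence with gaps at most $2$.
\end{proof}

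\begin{theorem}\label{main}
Let $E$ be an elliptic curve over a number field $k$, let $A$ be a finitely generated abelian group, and let $f\colon\Z_{\ge0}\to A$. If $K\mapsto f(\rk E(K))$ is a sum of local invariants, then for all large $r$ either $f(r)=0$ or $f(r+1)=0$. In particular, $K\mapsto\rk E(K)\bmod n$ is not a sum of local invariants for any $n>2$.
\end{theorem}

By the lemma, the theorem follows once we have a family $\cK$ for each finite set of primes $\cP$ containing $2$. We define $\cK$ in Lemma~\ref{base}, and verify 1) and 2) in Theorems~\ref{stable} and~\ref{growth}.

Taking $A=\frac1m\Z/n\Z$, we see that it does not help to allow denominators in the local terms. Note also that the alternative in the theorem cannot be removed: if $E$ has complex multiplication defined over $k$, then all the ranks are even, and $f$ may be arbitrary on odd integers.

\section{Lagrangian subspaces}

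Let $H$ be a vector space of dimension $2h$ with a nondegenerate alternating form $\omega$, and let $W$ be a plane with such a form $e$. Fix a basis $P_1,P_2$ of $W$ with $e(P_1,P_2)=1$, and write elements of $H\otimes W$ as $x=x_1\otimes P_1+x_2\otimes P_2$. The form $\langle\ ,\ \rangle=\omega\otimes e$ is symmetric and nondegenerate. Let $L\subseteq H\otimes W$ be a subspace with $L=L^\perp$. For a Lagrangian subspace $\Lambda\subseteq H$ and a line $C\subseteq W$, put
\[
X(\Lambda)=L\cap(\Lambda\otimes W),\qquad H_C=\{z\in H: z\otimes C\subseteq L\}.
\]
Call $\Lambda$ \emph{transverse} if $X(\Lambda)=0$, and call $(H,L)$ \emph{balanced} if $\dim H_C\le h$ for all $C$. A transverse Lagrangian can exist only if $(H,L)$ is balanced, and we need a converse. Since $\dim L=2h$, we always have
\begin{equation}\label{twolines}
\dim H_C+\dim H_{C'}\le 2h\qquad\text{for }C\ne C'. \tag{$*$}
\end{equation}

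\begin{lemma}\label{transverse}
If $(H,L)$ is a balanced pair over $\F_p$, then for some $N\ge1$ the orthogonal sum $(H^N,L^N)$ has a transverse Lagrangian.
\end{lemma}

\begin{proof}
We first extend scalars to $\overline\F_p$, and show that $(H^2,L^2)$ has a transverse Lagrangian there. The pair $(H,L)$ stays balanced: if $C$ is not defined over $\F_p$, apply \eqref{twolines} to $C$ and a Galois conjugate.

Let $\Lambda$ be a Lagrangian and $s$ a symmetric bilinear form on $\Lambda$. Let $\tilde s$ be the linear map from $\Lambda$ to a fixed Lagrangian complement such that $\omega(\tilde sz,z')=s(z,z')$. Then $\Lambda_t=\{z+t\tilde sz:z\in\Lambda\}$ is Lagrangian for each scalar $t$. Since $L=L^\perp$, the dimension of $X(\Lambda_t)$ is the corank of the pairing
\[
(\Lambda\otimes W)\times L\to\overline\F_p,\qquad (x,y)\mapsto\langle x,y\rangle+t\langle(\tilde s\otimes1)x,y\rangle.
\]
At $t=0$ both kernels equal $X(\Lambda)$. On $X(\Lambda)$ the coefficient of $t$ is the alternating form
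\[
b_s(x,y)=s(x_1,y_2)-s(x_2,y_1).
\]
Looking at the lowest term in $t$ of a suitable minor, we get
\begin{equation}\label{perturb}
\dim X(\Lambda_t)\le\dim X(\Lambda)-\operatorname{rank}b_s\qquad\text{for almost all }t. \tag{$**$}
\end{equation}

Let $r$ be the least value of $\dim X(\Lambda)$, and call $\Lambda$ minimal if it attains this value. We may assume $r>0$. If $\Lambda$ is minimal, then $b_s=0$ for all $s$. This means that $x_1y_2=x_2y_1$ in the symmetric algebra of $\Lambda$, for all $x,y\in X(\Lambda)$. If some $x$ has $x_1,x_2$ linearly independent, then unique factorization shows that every $y$ is a multiple of $x$. If not, take $x\ne0$ and change the basis of $W$ so that $x_2=0$; then $y_2=0$ for all $y$. So there are two cases.

\smallskip
\emph{Case 1.} For some minimal $\Lambda$, the space $X(\Lambda)$ is spanned by an element $x$ with $x_1,x_2$ independent. In $H^2$, the space $X(\Lambda\oplus\Lambda)$ has basis $(x,0),(0,x)$. Choose $s$ on $\Lambda\oplus\Lambda$ with $s((x_1,0),(0,x_2))=1$ and $s((x_2,0),(0,x_1))=0$. Then $b_s$ is nondegenerate, and \eqref{perturb} gives a transverse Lagrangian.

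\smallskip
\emph{Case 2.} For every minimal $\Lambda$ there are a subspace $Y\subseteq\Lambda$ and a line $C$ with $X(\Lambda)=Y\otimes C$. Fix one such $\Lambda,Y,C$.

We claim that some Lagrangian meets $H_C$ trivially. Write $H_C=H_0\perp R$, where $H_0$ is nondegenerate and $R$ is the radical. Since $\dim H_C\le h$, we can write
\[
H=H_0\perp H_0'\perp(R\oplus R')\perp H_1,
\]
where $H_0'$ is nondegenerate of the same dimension as $H_0$, and $R'$ is isotropic and dual to $R$. The sum of $R'$, a Lagrangian of $H_1$, and the graph of an anti-isometry $H_0\to H_0'$ proves the claim.

The variety of Lagrangians is irreducible, and both minimality and meeting $H_C$ trivially are open conditions. So there is a minimal $\Lambda'$ with $\Lambda'\cap H_C=0$. Then $X(\Lambda')=Y'\otimes C'$ with $C'\ne C$ and $\dim Y'=\dim Y=r$. Choose $s$ on $\Lambda\oplus\Lambda'\subseteq H^2$ pairing $Y$ perfectly with $Y'$. For $b_s$, the spaces $Y\otimes C$ and $Y'\otimes C'$ are isotropic and perfectly paired. Again \eqref{perturb} gives a transverse Lagrangian.

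\smallskip
In either case the transverse Lagrangian is defined over some finite field $\F_{p^j}$. There is $c\in\F_{p^j}^*$ such that the $\F_p$-bilinear form $\Tr(cxy)$ on $\F_{p^j}$ has an orthonormal basis. Indeed, for $p=2$ the trace form is nondegenerate and not alternating, and for odd $p$ we can choose the norm of $c$ to make the discriminant a square. Such a basis identifies $H^2\otimes\F_{p^j}$, with the form $\Tr\circ\, c\omega$, with $H^{2j}$. It also identifies $L^2\otimes\F_{p^j}$ with $L^{2j}$. Our subspace is then a transverse Lagrangian of $H^{2j}$ over $\F_p$.
\end{proof}

For condition 2) we will need a Lagrangian which is almost transverse.

\begin{lemma}\label{onestep}
Suppose that $(H,L)$ has a transverse Lagrangian, that $\dim H_C<h$ for some line $C$, and that $\omega(x_1,x_2)=0$ for all $x\in L$. Then there is a Lagrangian $\Lambda$ with $\dim X(\Lambda)\le2$ such that $X(\Lambda)$ contains an element $x$ with $x_1,x_2$ linearly independent.
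\end{lemma}

\begin{proof}
Neither the hypotheses nor the conclusion depend on the basis of $W$, so let $C=\langle P_2\rangle$. Let $\Lambda_0$ be transverse. The space $\{x\in L:x_1\in\Lambda_0\}$ has dimension at least $h>\dim H_C$, so it contains an $x$ with $x_1\ne0$. By transversality $x_2\notin\Lambda_0$. Thus $x_1,x_2$ are independent, and both lie in the Lagrangian $\Lambda=(\Lambda_0\cap x_2^\perp)+\langle x_2\rangle$. Finally, $X(\Lambda)$ injects into $(\Lambda/(\Lambda\cap\Lambda_0))\otimes W$, which has dimension $2$.
\end{proof}

\section{The base field}

Let $K$ be a number field containing $\sqrt{-1}$, and let $E'$ be an elliptic curve over $K$ with $W=E'[p]\subseteq E'(K)$. Then $\mu_p\subseteq K$, and we identify $\mu_p$ with $\F_p$. Let $S$ be a finite set of finite places of $K$ containing those above $p$, and put
\[
H_v=K_v^*/K_v^{*p},\qquad H=\bigoplus_{v\in S}H_v,
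\]
written additively. The sum $\omega$ of the Hilbert symbols is nondegenerate on $H$. It is alternating because $-1$ is a $p$th power. We have $\dim H=2h$ with $h=|S|+[K:\Q]/2$.

Kummer theory identifies $H^1(K_v,W)$ with $H_v\otimes W$. Let $L_v\subseteq H_v\otimes W$ be the image of $E'(K_v)/pE'(K_v)$, and let $L=\bigoplus_{v\in S}L_v$. By Tate's local duality $L=L^\perp$, where $e$ is the Weil pairing. We call $(H,L)$ the pair attached to $E'$, $K$, $S$ and $p$.

Let $C\subseteq W$ be a line, let $\phi\colon E'\to E'/C$ be the isogeny, and let $\phi_v$ be the induced map on $K_v$-points. Then $L_v\cap(H_v\otimes C)$ is the kernel of $H^1(K_v,C)\to H^1(K_v,E')$. Therefore
\[
H_C\cong\bigoplus_{v\in S}\coker\phi_v.
\]

Now fix a finite set of primes $\cP$ containing $2$. For a finite extension $K/k$, let $S_0(K)$ consist of the finite places of $K$ which lie above a prime of $\cP$ or above a place of bad reduction of $E/k$.

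\begin{lemma}\label{base}
There are a finite extension $K_0/k$ containing $\sqrt{-1}$ and, for each $p\in\cP$, a curve $E_p$ isogenous to $E$ over $k$, with the following property. Let $\cK$ be the family of finite extensions of $K_0$ in which all places of $S_0(K_0)$ split completely. Then for $K\in\cK$ and $p\in\cP$:
\begin{enumerate}
\item[3)] $E_p[p^2]\subseteq E_p(K)$;
\item[4)] the pair attached to $E_p$, $K$, $S_0(K)$ and $p$ has a transverse Lagrangian;
\item[5)] if $p=2$, this pair has $\dim H_C<h$ for some line $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Shafarevich's theorem, the curves $k$-isogenous to $E$ form a finite set $\mathcal I$ up to isomorphism. Choose a finite Galois extension $K_1/k$ over which every $E'\in\mathcal I$ has good or split multiplicative reduction everywhere, and all points of $E'[p^2]$ are rational for all $p\in\cP$. Then $\sqrt{-1}\in K_1$. We work over $K_1$, with $S=S_0(K_1)$ and normalized absolute values.

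To choose $E_p$ we compare volumes, as Cassels does in \cite{Ca}. For $E'\in\mathcal I$ and a nonzero invariant differential $\eta$ on $E'$ over $K_1$, put
\[
\mu(E')=\prod_{v\in S\text{ or }v\mid\infty}\vol(E'(K_{1,v}),|\eta|_v)\cdot\prod_{v\notin S,\ v\nmid\infty}|\eta/\eta_v|_v,
\]
where $\eta_v$ is a N\'eron differential at $v$. By the product formula this does not depend on $\eta$. Let $E_p\in\mathcal I$ be a curve with $\mu(E_p)$ maximal. We show that its pair is balanced.

Suppose first that $C\subseteq E_p[p]$ is defined over $k$, so that $E_p/C\in\mathcal I$. Use a differential on $E_p/C$ and its pullback to $E_p$. Each volume for $E_p/C$ is $|\coker\phi_v|/p$ times the corresponding volume for $E_p$, and the cokernel is trivial at the complex places. The remaining factors agree, because $\phi$ extends to an \'etale isogeny outside $S$. Hence
\[
p^{\dim H_C-h}=\mu(E_p/C)/\mu(E_p)\le1.
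\]
If $C$ is not defined over $k$, it has a conjugate $C'\ne C$. Since $S$ is stable under $\operatorname{Gal}(K_1/k)$, we have $\dim H_{C'}=\dim H_C$. Then \eqref{twolines} gives $\dim H_C\le h$.

Next let $p=2$, and suppose that $\dim H_C=h$ for all three lines $C_1,C_2,C_3$. Then $L=(H_{C_1}\otimes C_1)\oplus(H_{C_2}\otimes C_2)$, so $H_{C_3}=H_{C_1}\cap H_{C_2}$. The three spaces therefore coincide, and $L=H_{C_1}\otimes W$. This equality holds place by place. So at a place $v\mid2$, the three $2$-isogenies $\phi_i$ all satisfy
\begin{equation}\label{half}
|\coker\phi_{i,v}|=|H_v|^{1/2}=2\,|2|_v^{-1/2}. \tag{$\dagger$}
\end{equation}

\smallskip
\emph{Case 1.} $E_2$ has split multiplicative reduction at $v$. One of the isogenies is the squaring map $K_{1,v}^*/q^{\Z}\to K_{1,v}^*/q^{2\Z}$ between Tate curves. Its cokernel is $H_v$, contrary to \eqref{half}.

\smallskip
\emph{Case 2.} $E_2$ has good reduction at $v$. Write $E_2$ as $y^2=(x-e_1)(x-e_2)(x-e_3)$, with discriminant $\Delta$. Moving $e_i$ to $0$ gives $y^2=x(x^2+ax+b)$, and the target of $\phi_i$ is $y^2=x(x^2-2ax+a^2-4b)$. The differential $dx/2y$ pulls back to $\pm dx/2y$. The discriminant $\Delta_i$ of the target satisfies
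\[
\frac{\Delta_i}{\Delta}=\frac{16(a^2-4b)}{b}=\frac{16(e_j-e_l)^2}{(e_i-e_j)(e_i-e_l)},\qquad\{i,j,l\}=\{1,2,3\}.
\]
So $\prod_i\Delta_i/\Delta=\pm2^{12}$. For a curve with good reduction, the volume with respect to $dx/2y$ is $|\Delta|_v^{-1/12}$ times the volume with respect to a N\'eron differential. The latter is an isogeny invariant, since isogenous curves have equally many points over the residue field. Thus $|\coker\phi_{i,v}|=2|\Delta_i/\Delta|_v^{-1/12}$, and the product of the three orders is $8|2|_v^{-1}$. This also contradicts \eqref{half}.

\smallskip
So 3) and 5) hold over $K_1$. For $p\in\cP$, let $N_p$ be the integer given by Lemma~\ref{transverse}. By weak approximation and Krasner's lemma, there is an extension $K_0/K_1$ of degree $\prod_pN_p$ in which all places of $S$ split completely. For $K\in\cK$, the pair over $K$ is the orthogonal sum of $[K:K_1]$ copies of the pair over $K_1$. Since $N_p$ divides $[K:K_1]$, conditions 3), 4) and 5) hold over $K$.
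\end{proof}

\section{Descent}

Fix $K\in\cK$ and $p\in\cP$, and write $S_0=S_0(K)$. Isogenous curves have the same ranks, so we replace $E$ by $E_p$. Let $S\supseteq S_0$ be a finite set of finite places such that the ring $\cO_S$ of $S$-integers is a principal ideal domain. From now on $(H,L)$ is the pair attached to $E$, $K$, $S$ and $p$. We write $[z]\in H$ for the class of $z\in K^*$.

For $v\in S\setminus S_0$, the space $H_v$ is a plane, and $L_v=H_v^{\rm ur}\otimes W$, where $H_v^{\rm ur}$ is the line of units. There are $p\ge2$ other lines in $H_v$, which we call \emph{ramified}. Given a Lagrangian for $S_0$, adding one ramified line for each $v\in S\setminus S_0$ produces a Lagrangian for $S$ with the same space $X$.

The group $U=\cO_S^*/\cO_S^{*p}$ has dimension $h$ by the unit theorem. It injects into $H$, since $K$ has no nontrivial unramified abelian extension in which $S$ splits completely. It is isotropic by Hilbert reciprocity. We may therefore regard $U$ as a Lagrangian of $H$.

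Let $\pi$ be a prime element of $\cO_S$, and let $z$ be a unit at $\pi$. Write $(z/\pi)\in\F_p$ for the Hilbert symbol of $z$ and $\pi$ at the place $\pi$. It vanishes exactly when $z$ is a $p$th power at that place. Prime elements will be called distinct if they generate distinct ideals. For distinct $\pi,\pi'$ and for $u\in U$, reciprocity gives
\[
(\pi/\pi')-(\pi'/\pi)=\omega([\pi'],[\pi]),\qquad (u/\pi)=-\omega(u,[\pi]).
\]
In particular, the symbol is symmetric on prime elements whose classes lie in a common Lagrangian.

\begin{lemma}\label{primes}
Let $\pi_1,\dots,\pi_r$ be distinct prime elements of $\cO_S$, let $g\in H$, and let $a_1,\dots,a_r\in\F_p$. Then there is a further prime element $\pi$ with $[\pi]=g$ and $(\pi/\pi_i)=a_i$ for all $i$.
\end{lemma}

\begin{proof}
Map the elements of $K^*$ prime to all $\pi_i$ into $H\times\F_p^r$ by $z\mapsto([z],((z/\pi_i))_i)$. Since $\cO_S$ is principal, the quotient of $H\times\F_p^r$ by the image of $\cO_S^*$ is a finite quotient of the id\`ele class group. In it, the class of a further prime of $\cO_S$ is minus the image of a generator. By Chebotarev's theorem every class is obtained in this way. It remains to adjust the generator by a unit.
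\end{proof}

Let $d\in K^*\setminus K^{*p}$ have $[d]=0$. Let $R$ be the set of finite places outside $S$ at which the valuation of $d$ is not divisible by $p$. Define $\cN(d)\subseteq K^*/K^{*p}$ to be the group of classes which lie in $\langle d\rangle\subseteq K_v^*/K_v^{*p}$ for all $v\in R$, and have valuation divisible by $p$ outside $S\cup R$. This group does not involve $E$. Because of 3), it nevertheless governs the rank.

\begin{lemma}\label{descent}
Suppose that $\cN(d)\to H$ has kernel $\langle d\rangle$ and that its image is a Lagrangian $\Lambda$. Then
\[
\rk E(K(\sqrt[p]{d}))-\rk E(K)\le(p-1)\dim X(\Lambda).
\]
\end{lemma}

\begin{proof}
Let $\psi\colon G_K\to\F_p$ be the Kummer character of $d$. Let $O=\Z[\zeta]$ be the ring of $p$th cyclotomic integers, and put $\varpi=\zeta-1$. Let $B$ be the twist of $E\otimes O$ by $\psi$, in the sense of \cite{MRS}. Thus $B(\overline K)=E(\overline K)\otimes O$, with $\sigma$ acting as $\sigma\otimes\zeta^{\psi(\sigma)}$. The Weil restriction of $E$ from $K(\sqrt[p]d)$ to $K$ is isogenous to $E\times B$, so the left side of the inequality is $(p-1)\rk_OB(K)$. The map $P\mapsto P\otimes(p/\varpi)$ identifies $W$ with $B[\varpi]$. Hence $B(K)/\varpi B(K)$ has dimension $\rk_OB(K)+2$, and it embeds in $H^1(K,W)=(K^*/K^{*p})\otimes W$.

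We determine the local conditions on its image. At $v\in S$ the character $\psi$ is trivial, so $B(K_v)=E(K_v)\otimes O$ and the local image is $L_v$. At a finite place outside $S\cup R$ the variety $B$ has good reduction, and the local image is unramified.

Let $v\in R$. As $v\nmid p$, the group $B(K_v)/\varpi B(K_v)$ has the same order as $B(K_v)[\varpi]$, namely $p^2$. Let $P\in B[\varpi]$ and $\varpi P'=P$. Then $P'\in E[p^2]\otimes O$, so 3) gives
\[
\sigma P'-P'=(\zeta^{\psi(\sigma)}-1)P'=\psi(\sigma)P.
\]
The local image thus contains $\langle d\rangle\otimes W$, and equals it by counting.

It follows that $B(K)/\varpi B(K)$ embeds in the space of elements of $\cN(d)\otimes W$ whose image in $H\otimes W$ lies in $L$. That space has dimension $2+\dim X(\Lambda)$.
\end{proof}

The hypothesis of this lemma can be read off from a matrix of R\'edei type.

\begin{lemma}\label{matrix}
Let $\Lambda\subseteq H$ be a Lagrangian, and let $\pi_1,\dots,\pi_r$ be distinct prime elements with $[\pi_j]\in\Lambda$. Let $c\in\F_p^r$ have all coordinates nonzero, and suppose that $d=\prod_j\pi_j^{c_j}$ has $[d]=0$. Let $M$ be the symmetric matrix determined by $M_{ij}=(\pi_j/\pi_i)$ for $i\ne j$ and $Mc=0$. Suppose that the map
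\[
\ker M\to\Lambda/(\Lambda\cap U),\qquad y\mapsto\sum_jy_j[\pi_j],
\]
is surjective with kernel $\langle c\rangle$. Then $\cN(d)\to H$ has kernel $\langle d\rangle$ and image $\Lambda$.
\end{lemma}

\begin{proof}
The classes with valuation divisible by $p$ outside $S\cup R$ can be written uniquely as $z=u\prod_j\pi_j^{y_j}$, with $u\in U$ and $y\in\F_p^r$. If $u\in\Lambda$, then $(u/\pi_i)=0$ for all $i$. In that case $z$ satisfies the condition at $\pi_i$ exactly when
\[
0=\sum_{j\ne i}M_{ij}\Bigl(y_j-\frac{y_i}{c_i}c_j\Bigr)=(My)_i.
\]
So $\cN(d)$ contains $(\Lambda\cap U)\oplus\ker M$, and its image contains $\Lambda$.

Two elements of $\cN(d)$ have trivial Hilbert symbol at every place outside $S$. By reciprocity the image of $\cN(d)$ is isotropic, and so it equals $\Lambda$. It follows that $u\in\Lambda$ for every $z\in\cN(d)$. Hence $\cN(d)=(\Lambda\cap U)\oplus\ker M$, which has dimension $h+1$. The kernel of $\cN(d)\to\Lambda$ is thus a line, and it contains $d$.
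\end{proof}

\section{Rank stability}

An elementary abelian $p$-extension has local degree at most $p$ at every unramified place. At the ramified places one gets the same bound by making the ramified primes $p$th power residues of one another. This device goes back to Scholz; see \cite[\S3]{GSS} for the group $(\Z/p)^2$. We cannot let all the residue symbols vanish, since $\ker M$ would then be too large. We will require only that certain sums of them vanish.

\begin{theorem}\label{stable}
Let $K\in\cK$, $p\in\cP$ and $m\ge1$. There is a Galois extension $F/K$ with group $(\Z/p)^m$ and local degree at most $p$ everywhere, such that $\rk E(F)=\rk E(K)$.
\end{theorem}

\begin{proof}
Let $V=\F_p^m$, and let $T$ be the set of nonzero linear forms on $V$. For $\chi\in V$ put $c(\chi)=(t(\chi))_{t\in T}\in\F_p^T$, and let $T_\chi\subseteq T$ be the support of $c(\chi)$. If $T_{\chi'}\subseteq T_\chi$, then $\chi'$ is a multiple of $\chi$. So for $\chi\ne0$, the space $Q_\chi=\F_p^{T_\chi}/\langle c(\chi)\rangle$ is a subspace of $Q=\F_p^T/c(V)$. Fix $a_0\ge m$ with $p^{a_0}>\sum_{\chi\ne0}\dim Q_\chi$.

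Take $S$ with $|S\setminus S_0|\ge2a_0$. Extend the transverse Lagrangian of 4) to $S$ in two ways, using different ramified lines at each place of $S\setminus S_0$. The two extensions meet in dimension at most $h-2a_0$, so they cannot both meet $U$ in dimension greater than $h-a_0$. We obtain a transverse Lagrangian
\[
\Lambda=(\Lambda\cap U)\oplus\Lambda',\qquad a=\dim\Lambda'\ge a_0.
\]
The ramified primes of $F$ will be indexed by $J=T\times\{0,\dots,a\}$. We prescribe their residue symbols first, and then their classes in $H$.

Let $\F$ be the field with $p^{a+1}$ elements. For each $\chi\ne0$, the Gram determinant on $Q_\chi$ of the generic symmetric bilinear form on $Q$ is a nonzero polynomial of degree $\dim Q_\chi$. The product of these polynomials has degree less than $|\F|$. So some symmetric $\F$-bilinear form on $Q\otimes\F$ is nondegenerate on every $Q_\chi\otimes\F$. Compose it with the trace to $\F_p$, pull it back to $\F_p^T\otimes\F$, and choose an $\F_p$-basis of $\F$. This gives a symmetric matrix $M$ over $\F_p$, indexed by $J$, such that for all $\chi\ne0$:
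\begin{enumerate}
\item[6)] $M$ annihilates $c(\chi)\otimes\F_p^{a+1}$;
\item[7)] the principal submatrix $M_\chi$ indexed by $T_\chi\times\{0,\dots,a\}$ has kernel exactly $c(\chi)\otimes\F_p^{a+1}$.
\end{enumerate}

Identify $\Lambda'$ with the additive group of the field with $p^a$ elements, and embed $V$ in it linearly. Let $b_1,\dots,b_a$ be a basis of $\Lambda'$, and put $b_0=-(b_1+\dots+b_a)$. Since $T$ spans the dual of $V$, there are $g_{t,i}\in\Lambda'$ with
\[
\sum_{t\in T}t(\chi)g_{t,i}=\chi b_i\qquad(\chi\in V,\ 0\le i\le a),
\]
the product on the right being taken in the field. By Lemma~\ref{primes} and the symmetry of the symbol, we can choose successively distinct prime elements $\pi_j$, for $j\in J$, with $[\pi_j]=g_j$ and $(\pi_{j'}/\pi_j)=M_{jj'}$ for $j\ne j'$. Put
\[
d_\chi=\prod_{(t,i)\in J}\pi_{t,i}^{t(\chi)},\qquad F=K\bigl(\sqrt[p]{d_\chi}:\chi\in V\bigr).
\]
The map $\chi\mapsto d_\chi$ embeds $V$ in $K^*/K^{*p}$, so $F/K$ has group $(\Z/p)^m$.

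We have $[d_\chi]=\chi(b_0+\dots+b_a)=0$. Thus all places of $S$ split completely in $F$, and only the $\pi_{t,i}$ ramify. If $t(\chi)=0$, then $d_\chi$ is a unit at $\pi_{t,i}$. In that case $(d_\chi/\pi_{t,i})$ is the $(t,i)$ coordinate of $M(c(\chi)\otimes(1,\dots,1))$, which is zero by 6). So the $d_\chi$ which are $p$th powers at $\pi_{t,i}$ form a subgroup of index $p$, and the local degree there is $p$.

Finally let $\chi\ne0$. By 7), the matrix attached to $d_\chi$ in Lemma~\ref{matrix} is $M_\chi$, and the map in that lemma is
\[
c(\chi)\otimes y\mapsto\chi(y_0b_0+\dots+y_ab_a)\in\Lambda'.
\]
It is surjective, and its kernel is spanned by $c(\chi)\otimes(1,\dots,1)$. Since $X(\Lambda)=0$, Lemmas~\ref{matrix} and~\ref{descent} show that the rank does not grow in $K(\sqrt[p]{d_\chi})$. Every nontrivial character of $\operatorname{Gal}(F/K)$ factors through one of these fields. Hence the Galois action on $E(F)\otimes\Q$ is trivial.
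\end{proof}

\section{Rank growth}

It remains to verify condition 2). Here we need a twist which carries a point and whose ramified primes are still under control. The primes come from the following result of Kai \cite[\S13]{Kai}, which extends \cite[Proposition 1.2]{HSW} from $\Q$ to number fields. It is usually stated for forms $\alpha-e_i\beta$; a linear change of variables reduces our forms to multiples of these.

\begin{theorem}[Kai]\label{kai}
Let $l_0,\dots,l_r$ be pairwise nonproportional linear forms in two variables over a number field $K$. Let $\Sigma$ be a finite set of finite places containing a certain finite set which depends only on $K$ and the forms. For $v\in\Sigma$ let $\Omega_v\subseteq K_v^2$ be open and nonempty. Then there is $(\alpha,\beta)\in\cO_\Sigma^2$, lying in every $\Omega_v$, such that the $l_i(\alpha,\beta)$ generate distinct nonzero prime ideals of $\cO_\Sigma$.
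\end{theorem}

\begin{theorem}\label{growth}
Every $K\in\cK$ has a quadratic extension $K'\in\cK$ with $\rk E(K')-\rk E(K)\in\{1,2\}$.
\end{theorem}

\begin{proof}
Take $p=2$, replace $E$ by $E_2$, and write it as $y^2=(x-e_1)(x-e_2)(x-e_3)$. Since $E[4]\subseteq E(K)$, all the differences $e_i-e_j$ are squares in $K$. In a suitable basis of $W$, the class in $L_v$ of a point $(x,y)\in E(K_v)\setminus E[2]$ is
\[
(x-e_1)\otimes P_1+(x-e_2)\otimes P_2,
\]
and every element of $L_v$ is the class of such a point. The numbers $x-e_1$ and $x-e_2$ differ by a square, and $-1$ is a square, so their Hilbert symbol is trivial. Together with 4) and 5), this shows that Lemma~\ref{onestep} applies to the pair for $S_0$. It gives a Lagrangian with $\dim X\le2$, and an element $\xi=z_1\otimes P_1+z_2\otimes P_2\in X$ with $z_1,z_2$ independent. Put $z_3=z_1+z_2$.

Let $l_0=\beta$ and $l_i=\alpha-e_i\beta$ for $i=1,2,3$. Choose $S$ large enough for Theorem~\ref{kai}, with $\cO_S$ principal, $e_i\in\cO_S$, and $e_i-e_j\in\cO_S^*$ for $i\ne j$. Only finitely many classes of $K^*/K^{*2}$ have even valuation outside $S_0$. We also require that each nontrivial one be a nonsquare at some place of $S\setminus S_0$. Extend $\xi$ by zero, and extend the Lagrangian by ramified lines to $\Lambda\subseteq H$. Then $\xi\in X(\Lambda)$ and $\dim X(\Lambda)\le2$. By our last requirement, no nonzero element of $U$ is supported on $S_0$. So we can write
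\[
\Lambda=(\Lambda\cap U)\oplus\langle z_1,z_2\rangle\oplus\langle g_1,\dots,g_a\rangle
\]
with $g_1,\dots,g_a$ independent.

By Lemma~\ref{primes}, choose distinct prime elements $\rho_0,\dots,\rho_a$, all squares modulo one another, with $[\rho_0]=0$ and $[\rho_j]=g_j$ for $j\ge1$. Let $D=\rho_0\cdots\rho_a$. Apply Theorem~\ref{kai} with $\Sigma=S\cup\{\rho_0,\dots,\rho_a\}$ and the following open conditions:
\begin{enumerate}
\item[8)] at $v\in S$, the element $\beta$ is a nonzero square, and for $i=1,2,3$ the class of $l_i$ is the $v$-component of $z_i$;
\item[9)] at $\rho_j$, both $\alpha$ and $\beta/D$ are units; both are nonsquares if $j=0$, and both are squares if $j\ge1$.
\end{enumerate}
Condition 8) is satisfied by $(x_v,1)$, where $x_v$ is the abscissa of a point representing $\xi_v$. We obtain prime elements
\[
\pi_0=\beta/D,\qquad\pi_i=\alpha-e_i\beta\quad(i=1,2,3)
\]
of $\cO_S$, distinct from each other and from the $\rho_j$. Their classes $[\pi_0]=[D]$ and $[\pi_i]=z_i$ lie in $\Lambda$. Put
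\[
d=l_0l_1l_2l_3=\rho_0\cdots\rho_a\,\pi_0\pi_1\pi_2\pi_3,\qquad K'=K(\sqrt d).
\]
Then $[d]=z_1+z_2+z_3=0$, so $K'\in\cK$.

We compute the matrix $M$ of Lemma~\ref{matrix}. By 9), for $0\le i\le3$ we have $(\pi_i/\rho_0)=1$, and $(\pi_i/\rho_j)=0$ when $j\ge1$. For distinct $i,j\in\{1,2,3\}$ we have $\pi_j\equiv(e_i-e_j)\beta\pmod{\pi_i}$, so $(\pi_j/\pi_i)=(\beta/\pi_i)$. By symmetry, all these symbols have a common value $\gamma$. Since $(D/\pi_i)=1$, it follows that $(\pi_0/\pi_i)=\gamma+1$ for $i=1,2,3$.

We do not know $\gamma$, but $\ker M$ does not depend on it. Indeed, the rows and columns belonging to $\rho_1,\dots,\rho_a$ are zero. Let $w,y_0,\dots,y_3$ be the coordinates belonging to $\rho_0,\pi_0,\dots,\pi_3$, and put $s=y_1+y_2+y_3$. The rows belonging to $\rho_0$, to $\pi_0$, and to each of $\pi_1,\pi_2,\pi_3$ give respectively the equations
\[
y_0+s=0,\qquad w+y_0+(\gamma+1)(y_0+s)=0,\qquad w+y_0+\gamma(y_0+s)=0.
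\]
So $\ker M$ is defined by $w=y_0=s$, and has dimension $a+3$. It contains the exponent vectors of $\rho_1,\dots,\rho_a$, $\pi_2\pi_3$ and $\pi_1\pi_3$, whose classes are $g_1,\dots,g_a$, $z_1$ and $z_2$. Hence it maps onto $\Lambda/(\Lambda\cap U)$, and the kernel is the line spanned by the exponent vector of $d$. Lemmas~\ref{matrix} and~\ref{descent} now give $\rk E(K')-\rk E(K)\le2$.

For the lower bound, consider the point $P=(\alpha/\beta,\sqrt d/\beta^2)\in E(K')$. The nontrivial automorphism of $K'/K$ sends $P$ to $-P$, so it is enough to show that $P$ has infinite order. Suppose not. The place $\pi_1$ is odd, is good for $E$, and ramifies in $K'$. Its inertia group therefore fixes the $2$-primary component of $P$, and also contains an element which negates it. That component thus lies in $E[2]\subseteq2E(K)$, and so $P\in2E(K')$. But $K'$ embeds in $K_v$ for every $v\in S$, and by 8) the resulting class of $P$ in $L$ is $\xi\ne0$. This contradiction proves the theorem, and with it Theorem~\ref{main}.
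\end{proof}

\end{document}
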